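\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{deff}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{\bf Remark}

\newcommand{\mg}{\mathcal{G}}
\newcommand{\US}{\mathbb{S}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\End}{\operatorname{End}}

\begin{document}

\title{Graded Steinberg algebras and a universal inverse monoid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an explicit inverse monoid $\US$ with two generators and two relations such that the graded Steinberg algebra of every $\sigma$-compact graded ample groupoid, Hausdorff or not, is a partial skew ring of $\US$. Neither one generator nor one relation suffices, even if the monoid may depend on the algebra and isomorphism is weakened to Morita equivalence. Groups do not suffice either. Over every field we construct a simple Steinberg algebra which is not Morita equivalent to a partial skew group ring with commutative coefficients and local units. We also construct a finitely generated simple one which is not Morita equivalent to the Steinberg algebra of a partial group action.
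\end{abstract}

\maketitle

\section{Introduction}

The Steinberg algebras of ample groupoids \cite{cfst,st} form a large class of rings, and one way to study them is to write them as crossed products. Gon\c{c}alves and Royer \cite{gr} did this for Leavitt path algebras, using partial actions of free groups. For general Hausdorff groupoids, Beuter and Gon\c{c}alves \cite{bg} used inverse semigroups. Hazrat and Li \cite{hl} obtained the graded form of this result: for a $G$-graded ample Hausdorff groupoid $\mg$ and an open invariant set $U$ of units,
\begin{equation}\label{old}
A_R(\mg_U)\cong_{\gr}C_R(U)\rtimes\mg^{(h)},
\end{equation}
where $\mg^{(h)}$ consists of all graded compact open bisections.

The semigroup $\mg^{(h)}$ is as complicated as $\mg$ itself. In this note we determine how far it can be simplified. Consider the words
\begin{equation}\label{rho}
\rho_1=bab^*\,a^*a,\qquad \rho_2=(b^*)^{25}a^*b^2ab^6ab^{18}ab^*\,aa^*
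\end{equation}
and the inverse monoid
\[
\US=\operatorname{Inv}\langle\, a,b\mid \rho_1^2=\rho_1,\ \rho_2^2=\rho_2\,\rangle .
\]
We prove that \eqref{old} holds with this one monoid in place of $\mg^{(h)}$, and without the Hausdorff assumption (Theorem~\ref{main}):
\begin{equation}\label{new}
A_R(\mg_U)\cong_{\gr}C_R(U)\rtimes\US .
\end{equation}
We assume only that countably many graded open bisections cover $\mg$, which is necessary for $\mg$ to come from a countable monoid. In fact $\US$ can replace any countable inverse monoid, with arbitrary coefficient rings (Corollary~\ref{replace}).

The presentation of $\US$ has the least possible numbers of generators and relations. For a field $K$, the Steinberg algebra $K[\Z^3]$ is not Morita equivalent to any $C_K(Y)\rtimes S$ in which $S$ has one generator or one defining relation (Theorem~\ref{sharp}).

One would most like to replace $\mg^{(h)}$ by a group, as can be done for graphs. We show that this is impossible even for simple algebras. It remains impossible if one allows Morita equivalence, any commutative coefficient ring, and $E^*$-unitary inverse monoids (Theorem~\ref{nogroup}). For coefficient rings $C_K(Y)$ there is a finitely generated simple counterexample (Theorem~\ref{fg}).

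Section~\ref{s2} proves \eqref{new}, Section~\ref{s3} treats monoids with one generator or one relation, and Section~\ref{s4} treats groups.

\emph{Historical notes.} Demeneghi \cite{de} removed the Hausdorff assumption from the theorem of \cite{bg}. Cordeiro and Beuter \cite{cb} extended it to all partial actions of inverse semigroups, and Gon\c{c}alves and Steinberg \cite{gs} to sheaves of coefficients. When these results are applied to a given groupoid, the semigroup is built from its bisections. The use of idempotents to mark where a relation holds is taken from Meakin and Szak\'acs \cite{ms}. Related in spirit is the realisation of recursively presented groups as maximal subgroups of finitely presented inverse monoids by Gray and Kambites \cite{gk}. Buss and Kranz \cite{bk} found ample Hausdorff groupoids that do not come from partial group actions. Their results concern the groupoids, whereas Section~\ref{s4} concerns the abstract rings. The ideals and the growth estimate used there are modelled on work of Bartholdi \cite{ba} and Nekrashevych \cite{ne}.

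\section{Steinberg algebras and a universal inverse monoid}\label{s2}

In this section we prove \eqref{new}, after fixing notation. Throughout, $R$ is a nonzero commutative unital ring, $K$ is a field, $G$ is a discrete group and $\N=\{0,1,2,\dots\}$. Inverse semigroups are taken to be monoids, an identity being adjoined if necessary.

\subsection{Partial skew inverse semigroup rings}

A \emph{partial homomorphism} of inverse monoids is an order preserving map $\pi$ with $\pi(1)=1$, $\pi(s^*)=\pi(s)^*$ and $\pi(s)\pi(t)\le\pi(st)$. A \emph{partial action} \cite{be} of $S$ on a space $X$ is a partial homomorphism $s\mapsto(\theta_s\colon X_{s^*}\to X_s)$ into the monoid of homeomorphisms between open subsets of $X$. It is \emph{global} if it is a homomorphism.

A partial action $(\alpha_s\colon D_{s^*}\to D_s)$ on a ring or algebra $D$ is defined in the same way, with isomorphisms between ideals. We always assume that each $D_s$ has local units. The ring $D\rtimes S$ is the quotient of $\bigoplus_s D_s\delta_s$, with product
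\[
(f\delta_s)(g\delta_t)=\alpha_s(\alpha_{s^*}(f)g)\delta_{st},
\]
by the additive span of the elements $f\delta_s-f\delta_t$, where $s\le t$ and $f\in D_s$. This span is an ideal \cite[Lemma 2.3]{bgor}. We identify $D$ with $D\delta_1$.

A \emph{degree map} is a function $\deg\colon\{s\mid D_s\ne0\}\to G$ such that $\deg(st)=\deg(s)\deg(t)$ whenever all three terms are defined. If $s\le t$ and $D_s\neq0$, then $s=ts^*s$ gives $\deg s=\deg t$. So $D\rtimes S$ is $G$-graded, with $f\delta_s$ of degree $\deg s$.

\subsection{Steinberg algebras}

An \emph{ample groupoid} is an \'etale groupoid $\mg$ whose unit space is Hausdorff and has a basis of compact open sets. We write $d$ and $r$ for domain and range. The algebra $A_R(\mg)$ is the span of the functions $1_B$, for compact open bisections $B$, with $1_B1_C=1_{BC}$. A $G$-grading of $\mg$ is a continuous cocycle $\mg\to G$, and a set is \emph{graded} if the cocycle is constant on it. The functions $1_B$ with $B$ graded define the grading of $A_R(\mg)$. For an open invariant set $U$ of units, put $\mg_U=d^{-1}(U)$. Let $C_R(U)$ be the algebra of locally constant compactly supported functions $U\to R$.

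Let $S$ act partially on $X$. The \emph{groupoid of germs} $S\ltimes X$ consists of the classes $[s,x]$ with $x\in X_{s^*}$, where $[s,x]=[t,x]$ if some $s_0\le s,t$ is defined at $x$. The germs of $s$ form an open bisection $\Theta_s$, and germs of idempotents are units. Deleting a factor $tt^*$ from a product can only enlarge it. Hence \emph{two words that are equal in the free group have the same germ wherever both are defined}.

The following is due to Cordeiro and Beuter \cite{cb}. We include a short proof.

\begin{lemma}\label{germ}
Let $S$ act partially on a Hausdorff space $X$ with a basis of compact open sets. Then $f\delta_s\mapsto(f\circ r)1_{\Theta_s}$ is an isomorphism $C_R(X)\rtimes S\to A_R(S\ltimes X)$.
\end{lemma}

\begin{proof}
The map sends $1_V\delta_s$ to $1_{V\Theta_s}$ for compact open $V\subseteq X_s$, so it is a homomorphism. It is onto because each compact open bisection is a finite disjoint union of sets $V\Theta_s$.

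Let $\xi=\sum f_s\delta_s$ be in the kernel and let $x\in X$. Sort those $s$ with $f_s(x)\ne0$ into classes according to their germ with range $x$. Each class $P$ satisfies $\sum_{s\in P}f_s(x)=0$ and has a lower bound $t_P$ with $x\in X_{t_P}$. For a small compact open neighbourhood $V$ of $x$ we get $1_V\xi=\sum_P\sum_{s\in P}f_s(x)1_V\delta_{t_P}=0$. By compactness of the supports, $\xi=0$.
\end{proof}

An inverse monoid $S$ of open bisections of $\mg$, with identity $\mg^{(0)}$, is \emph{wide} if it covers $\mg$ and the intersection of any two members is a union of members. In that case, sending $[B,x]$ to the arrow of $B$ with domain $x$ is an isomorphism $S\ltimes\mg^{(0)}\to\mg$ (see \cite[Proposition 5.4]{ex}).

\subsection{The inverse monoid $\US$}

We need a recursion that produces all words in two letters. The empty word is denoted by $1$.

\begin{lemma}\label{words}
There is a sequence $(w_n)_{n\in\N}$ in the free monoid on $u,v$ with the following properties.
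\begin{itemize}
\item[(i)] $w_{10}=u$, $w_4=v$, and $w_n=1$ for the other $n\le12$.
\item[(ii)] For each $n$, either $w_{n+13}=1$ or $w_{n+13}=w_{n+12}w_{n+9}w_n$.
\item[(iii)] Every word occurs infinitely often.
\end{itemize}
\end{lemma}

\begin{proof}
Choose words $c_0=1,c_1,c_2,\dots$ such that $c_k$ is one of $1$, $c_{k-1}$, $uc_{k-1}$, $vc_{k-1}$. Arrange that no two consecutive steps increase the length, and that every word occurs infinitely often. Put
\[
w_{13k+4}=v,\qquad w_{13k+10}=u,\qquad w_{13k+12}=c_k .
\]
Put $w_{13k+11}=u$ if $c_k=uc_{k-1}$, and $w_{13k+8}=v$ if $c_k=vc_{k-1}$. All other terms are $1$, including those with index $0,3,6,7$ or $9$ modulo $13$. For $k\ge1$ and $m=13k+i$ with $i=4,10,8,11,12$, the product $w_{m-1}w_{m-4}w_{m-13}$ equals respectively
\[
v,\qquad u,\qquad v\,w_{m-13},\qquad u\,w_{m-13},\qquad w_{13k+11}\,w_{13k+8}\,c_{k-1}.
\]
In each case this is $w_m$, unless $w_m=1$.
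\end{proof}

Let $S$ be an inverse monoid with zero and $I$ a set. Let $\mathcal M_I(S)$ be the set of $I\times I$ matrices over $S$ with at most one nonzero entry in each row and column. Under matrix multiplication it is an inverse monoid with zero. Its order is entrywise, and its idempotents are the diagonal matrices with idempotent entries. Entries that we do not specify are zero.

\begin{prop}\label{univ}
Let $S$ be a countable inverse monoid with zero $0\neq1$. There is a surjective partial homomorphism $\pi\colon\US\to S$ such that
\begin{itemize}
\item[(i)] $\pi(st)=\pi(s)\pi(t)$ whenever $\pi(s)$ and $\pi(t)$ are nonzero;
\item[(ii)] if $0\ne x\le\pi(s),\pi(t)$, then $x\le\pi(s_0)$ for some $s_0\le s,t$.
\end{itemize}
\end{prop}

\begin{proof}
Write $S=\{x_0,x_1,\dots\}$ and $M=\mathcal M_\N(S)$. Define $\bar u,\bar v\in M$ by
\[
\bar u_{m+1,m}=1,\qquad \bar v_{2m,2m+2}=1,\qquad \bar v_{2m+1,2m+1}=x_m .
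\]
Each word $w$ in $u,v$ then has a value $\bar w\in M$. One can pass from any index to any other along the entries of the first two kinds. Hence
\begin{equation}\label{reach}
\text{for all $x\in S$ and $l,m\in\N$ there is a word $w$ with $\bar w_{lm}=x$.}
\end{equation}

Let $Z$ be the countable set of idempotents of $M$ with exactly one nonzero entry. Take $(w_n)$ from Lemma~\ref{words}. By part (iii) of that lemma we can choose idempotents $p_n\le\bar w_n$ in $M$, with $p_n=1$ when $w_n=1$, such that
\begin{equation}\label{cover}
\text{if $z\in Z$ and $z\le\bar w$, then $w=w_n$ and $z\le p_n$ for some $n$.}
\end{equation}
Let $q_n\in M$ be $1$ if $w_{n+13}=w_{n+12}w_{n+9}w_n$, and $0$ otherwise. Let $I$ consist of $\N$ and new symbols $n',n''$ for $n\in\N$. Define $\mathbf a,\mathbf b\in\mathcal M_I(M)$ by
\[
\mathbf b_{n+1,n}=1,\qquad \mathbf a_{2n,2n}=\bar w_n,\qquad \mathbf a_{n',2n+1}=p_n,\qquad \mathbf a_{2n+1,n''}=q_n .
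\]
Substitute these matrices in \eqref{rho}. Both results vanish outside the positions $(2n+1,2n+1)$, where their entries are $\bar w_np_n$ and $\bar w_{n+13}^*\bar w_{n+12}\bar w_{n+9}\bar w_nq_n$ respectively. These entries are idempotent. So there is a homomorphism $\phi\colon\US\to\mathcal M_I(M)$ with $a\mapsto\mathbf a$ and $b\mapsto\mathbf b$. Put
\[
\pi(s)=(\phi(s)_{00})_{00}.
\]
Taking a diagonal entry is a partial homomorphism with property (i), so the same is true of $\pi$. The element $a_n=(b^*)^{2n}ab^{2n}$ has $\phi(a_n)_{00}=\bar w_n$. Thus $\pi$ is onto by \eqref{reach}.

To prove (ii), let $\US$ act globally on the set $Z\times I$ by
\[
s\cdot(z,j)=(gzg^*,i)\qquad\text{if } g=\phi(s)_{ij}\text{ satisfies } z\le g^*g .
\]
Let $\mathcal E$ be the groupoid of those germs whose domain and range lie in $Z\times\{0\}$, which we identify with $Z$. For $\xi=[s,z]\in\mathcal E$ put $\nu(\xi)=\phi(s)_{00}\,z\in M$. The map $\nu$ is well defined and preserves products and inverses. Moreover $d(\xi)=\nu(\xi)^*\nu(\xi)$. Let $\mathcal P_n\subseteq\mathcal E$ be the set of germs of $a_n$ at points of $Z$. It has one germ at each $z\le\bar w_n^*\bar w_n$, on which $\nu$ takes the value $\bar w_nz$. We make three observations.

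\emph{(a) The sets $\mathcal P_n$ generate $\mathcal E$.} A word representing a germ in $\mathcal E$ traces a closed walk in $I$ based at $0$. A step into $n'$ or $n''$ must be followed by its inverse, and the two letters can be cancelled. After this, the letters $a,a^*$ are applied only at even indices. The word is then freely equal to a product of factors $a_n,a_n^*$ defined at the same point.

\emph{(b) If $z\le p_n$, then $[a_n,z]$ is a unit.} Indeed, the idempotent $(b^*)^{2n+1}\rho_1b^{2n+1}$ is defined at $z$ and is freely equal to $a_n$.

\emph{(c) If $q_n=1$, then $\mathcal P_{n+13}=\mathcal P_{n+12}\mathcal P_{n+9}\mathcal P_n$.} The two sides have the same domain. At each point of it the idempotent $(b^*)^{2n+1}\rho_2b^{2n+1}$ is defined, and this word is freely equal to $a_{n+13}^*a_{n+12}a_{n+9}a_n$.

By (b), $\mathcal P_n$ is the unit space when $w_n=1$. By (c) and induction on $n$, the set $\mathcal P_n$ is therefore the product obtained from $w_n$ by substituting $\mathcal P_{10}$ for $u$ and $\mathcal P_4$ for $v$. So $\mathcal P_n$ depends only on $w_n$, and $\mathcal P=\bigcup_n\mathcal P_n$ is closed under products.

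Suppose that $\xi=[a_n,z]$ and $\nu(\xi)$ is idempotent. Then $\bar w_nz=\nu(\xi)^*\nu(\xi)=z$, so $\xi$ is a unit by \eqref{cover} and (b). Now let $\xi\in\mathcal P$ be arbitrary. By \eqref{reach} we have $\nu(\xi)^*\le\bar w_m$ for some $m$. The germ $\eta=[a_m,r(\xi)]$ satisfies $\nu(\eta)=\nu(\xi)^*$, so $\eta\xi$ is a unit. Hence $\mathcal P$ is closed under inverses, and $\mathcal P=\mathcal E$ by (a). It follows that $\nu$ is injective on $\mathcal E$.

Finally let $0\ne x\le\pi(s),\pi(t)$, and let $z\in Z$ have the entry $x^*x$ at $(0,0)$. Both $\nu[s,z]$ and $\nu[t,z]$ have the single entry $x$ at $(0,0)$. So $[s,z]=[t,z]$, and some $s_0\le s,t$ is defined at $z$. From $\nu[s_0,z]=\nu[s,z]$ we get $x\le\pi(s_0)$.
\end{proof}

\begin{cor}\label{replace}
Let $\alpha$ be a partial action of a countable inverse monoid $S$ on an algebra $D$. Then $\US$ has a partial action on $D$, with the same nonzero ideals and maps, such that $D\rtimes\US\cong D\rtimes S$. A degree map for $S$ induces one for $\US$, and the isomorphism is then graded.
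\end{cor}

\begin{proof}
Adjoin a new zero to $S$, with $D_0=0$. This does not change $D\rtimes S$. Let $\US$ act by $\alpha\circ\pi$, with degree map $\deg\circ\,\pi$. By Proposition~\ref{univ}(i), $f\delta_s\mapsto f\delta_{\pi(s)}$ is a graded homomorphism. For $f\in D_x$, send $f\delta_x$ to $f\delta_s$, where $s$ is any element with $x\le\pi(s)$. By (ii) the result does not depend on $s$. This rule respects the relations $f\delta_x=f\delta_y$ for $x\le y$, and it defines the inverse map.
\end{proof}

We can now prove our main result.

\begin{thm}\label{main}
Let $\mg$ be a $G$-graded ample groupoid which is covered by countably many graded open bisections; for instance, let $\mg$ be $\sigma$-compact. Then $\US$ has a partial action on $\mg^{(0)}$, with a degree map, such that $\mg\cong\US\ltimes\mg^{(0)}$ and
\[
A_R(\mg_U)\cong_{\gr}C_R(U)\rtimes\US
\]
for every $R$ and every open invariant $U\subseteq\mg^{(0)}$. If $\mg$ is second countable, each domain of the action can be taken to be compact open or equal to $\mg^{(0)}$.
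\end{thm}

\begin{proof}
Close the given cover, together with $\emptyset$ and $\mg^{(0)}$, under products, inverses and finite intersections. This gives a countable wide inverse monoid $S$ of graded open bisections. In the second countable case take $S=\mg^{(h)}\cup\{\mg^{(0)}\}$ instead.

Take $\pi\colon\US\to S$ from Proposition~\ref{univ}. Let $s\in\US$ act as $\pi(s)$ does, and let $\deg s$ be the value of the cocycle on $\pi(s)$. The map $[s,x]\mapsto[\pi(s),x]$ is a surjective homomorphism and a local homeomorphism from $\US\ltimes\mg^{(0)}$ to $S\ltimes\mg^{(0)}\cong\mg$. It is injective by Proposition~\ref{univ}(ii). It restricts to an isomorphism $\US\ltimes U\cong\mg_U$, and Lemma~\ref{germ} gives the isomorphism of algebras. This sends $f\delta_s$ to a function supported in $\pi(s)$, so it is graded.
\end{proof}

\begin{rmk}
(1) In \cite{hl} the degree is defined on every nonzero element of the semigroup. To meet that convention, use $\US\times G$, graded by its second coordinate. Let $(s,\deg s)$ act as $s$ does, and let all other pairs have empty domain. The skew ring is unchanged.

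(2) The action cannot always be global. The monoid $\US$ has only finitely many global actions on a point, whereas Theorem~\ref{main} applies to every countable group.

(3) The covering hypothesis is necessary, since the sets $\Theta_s$ form such a cover. Without it, there is still a monoid depending only on a cardinal. Let $(B_i)_{i\in\kappa}$ be any cover by graded open bisections. The inverse monoid with generators $x_i,e_{ijk}$ and relations $e_{ijk}^2=e_{ijk}$, $x_ix_je_{ijk}=x_ke_{ijk}$ acts globally through $x_i\mapsto B_i$, $e_{ijk}\mapsto d(B_iB_j\cap B_k)$. The germs of the $x_i$ are closed under products and map onto $\mg$. If one of them maps to a unit, then it is a unit (take $i=j=k$). As in Proposition~\ref{univ}, the groupoid of germs is therefore $\mg$, and Lemma~\ref{germ} applies.
\end{rmk}

\section{Inverse monoids with one generator or one relation}\label{s3}

In this section we show that neither number in the presentation of $\US$ can be lowered. We use three classical results.
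\begin{itemize}
\item An upward closed inverse submonoid of $S$ is the stabiliser of a point for some global action of $S$ on a set (Schein; see \cite[\S5.8]{ho}).
\item If $w$ is a nonempty cyclically reduced word, then no proper nonempty subword of $w$ is trivial in the group $\Lambda=\langle\Sigma\mid w\rangle$ \cite{we}.
\item If moreover $w$ is not a proper power, then $\Lambda$ is locally indicable \cite{br} and hence right orderable \cite{bh}. So for nonempty finite $P,Q\subseteq\Lambda$, some element of $PQ$ has a unique expression $pq$ with $p\in P$, $q\in Q$.
\end{itemize}
The next proof adapts the usual unique product argument for one-relator groups to graphs of the kind used by Stephen \cite{ste}.

\begin{lemma}\label{cd}
Let $S$ be an inverse monoid which has one generator, or has a presentation $\operatorname{Inv}\langle\Sigma\mid u=v\rangle$. For any partial action of $S$ on $Y$, no isotropy group of $S\ltimes Y$ contains $\Z^3$.
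\end{lemma}

\begin{proof}
The stabiliser $H$ of $y\in Y$ is an upward closed inverse submonoid. The isotropy group $\Gamma$ at $y$ is obtained from $H$ by identifying elements that have a common lower bound in $H$. By Schein's theorem we may thus assume that the action is global.

Let $\Delta$ be the graph whose vertices are the germs $[s,y]$. For each generator $\sigma$ it has an edge labelled $\sigma$ from $[s,y]$ to $[\sigma s,y]$, whenever the latter is defined. Words are read along paths from right to left. The graph is connected, and a path is determined by its label and either endpoint. The group $\Gamma$ acts freely on $\Delta$ from the right, preserving labels. So there is an exact sequence
\[
0\to H_1(\Delta;\Q)\to C_1(\Delta;\Q)\to C_0(\Delta;\Q)\to\Q\to0
\]
in which $C_0$ and $C_1$ are free $\Q\Gamma$-modules. Since $H_3(\Z^3;\Q)\neq0$, it suffices to show that $H_1(\Delta;\Q)$ is projective. With one generator, either $\Delta$ is a tree or $\Delta$ and $\Gamma$ are finite, and we are done.

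Let $S=\operatorname{Inv}\langle\Sigma\mid u=v\rangle$. If a word $s$ labels a closed path at $[1,y]$, then $st^*t=t^*t$ in $S$ for some word $t$ defined at $y$. These two words are joined by a chain of substitutions, each using $u=v$ or a law of inverse monoids. Every word in the chain can be read from $[1,y]$, as the action is global. The laws do not change the free reduction of a word, so they do not change the homotopy class of its path. Therefore $H_1(\Delta;\Q)$ is spanned by the closed paths labelled $v^*u$.

If $v^*u$ is freely trivial, then $H_1(\Delta;\Q)=0$. Otherwise $v^*u$ is freely conjugate to a positive power of a cyclically reduced word $w$ which is not a proper power. Reading $w$ is a partial injection of the vertex set. For each periodic orbit $O$ of this injection, let $z_O$ be the sum of the paths labelled $w$ that start in $O$. The cycles $z_O$ span $H_1(\Delta;\Q)$. We claim that they are linearly independent.

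The homomorphism $S\to\Lambda=\langle\Sigma\mid w\rangle$ induces a label preserving map from $\Delta$ to the Cayley graph of $\Lambda$. It sends each $O$ to a single vertex $g_O$. By \cite{we}, the path labelled $w$ from $1\in\Lambda$ uses no edge twice. Fix a generator $\sigma$ occurring in $w$, and let $P$ be the set of initial vertices of the $\sigma$-edges on that path.

Given a nonempty finite family of orbits, choose a product $pg_O$ which is uniquely expressed as an element of $P$ times one of their vertices $g_{O'}$. Take $\xi\in O$, and let $\epsilon$ be the edge in the position given by $p$ on the $w$-path from $\xi$. By uniqueness, a $w$-path starting in an orbit of the family can use $\epsilon$ only in that same position. It then starts at $\xi$. So $\epsilon$ has coefficient $\pm1$ in $z_O$ and $0$ in the other cycles of the family. This proves the claim.

The group $\Gamma$ permutes the basis $(z_O)$ with finite stabilisers. Hence $H_1(\Delta;\Q)$ is projective.
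\end{proof}

Morita equivalence of rings with local units is understood as in \cite{am}, and need not be linear over a field. It preserves simplicity. If $B$ is Morita equivalent to a unital ring $A$ and $e\in B$ is idempotent, then $Be$ is finitely generated and projective. Therefore
\begin{equation}\label{morita}
eBe\cong pM_k(A)p\quad\text{for some $k$ and some idempotent $p\in M_k(A)$.}
\end{equation}

\begin{thm}\label{sharp}
Let $S$ be an inverse monoid with one generator or one defining relation, acting partially on a Hausdorff space $Y$ with a basis of compact open sets. Then $C_K(Y)\rtimes S$ is not Morita equivalent to $K[\Z^3]$.
\end{thm}

\begin{proof}
Suppose that $B=C_K(Y)\rtimes S$ is Morita equivalent to $L=K[\Z^3]$. Let $V\subseteq Y$ be nonempty, compact and open. By \eqref{morita}, $1_VB1_V$ embeds in a matrix ring over a field, so its families of nonzero orthogonal idempotents have bounded size. Thus $V$ is finite.

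Take $y\in V$, with isotropy group $\Gamma$. By Lemma~\ref{germ}, $K\Gamma\cong1_{\{y\}}B1_{\{y\}}\cong\End_L(P)$ for a projective module $P$ of some finite rank $n$. Each simple quotient of this ring is an $n\times n$ matrix ring over a field. The augmentation of $K\Gamma$ shows that $n=1$, so $K\Gamma\cong L$. Hence $\Gamma$ is abelian, and its torsion-free rank is the Krull dimension $3$ of $L$. This contradicts Lemma~\ref{cd}.
\end{proof}

\section{Partial skew group rings}\label{s4}

In this section we construct simple Steinberg algebras for which no group can take the place of $\US$. The proofs cover a larger class of actions. Call a partial action of $S$ on $D$ \emph{pure} if $D_e=0$ for every idempotent $e$ that lies below a non-idempotent. All partial actions of groups and of $E$-unitary inverse monoids are pure. So are all partial actions of $E^*$-unitary inverse monoids with $D_0=0$. From now on subalgebras contain the identity.

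\subsection{Monomial systems}

\begin{deff}
A \emph{monomial system} $(D,N,E)$ on a unital $K$-algebra $B$ consists of
\begin{itemize}
\item[(i)] a commutative subalgebra $D$;
\item[(ii)] an inverse submonoid $N$ of $(B,\cdot)$ with $B=\sum_{t\in N}tD$ and $tDt^*\subseteq D$ for all $t\in N$;
\item[(iii)] a $D$-bimodule map $E\colon B\to D$ with $E(1)=1$ and $E(t)=0$ for all non-idempotent $t\in N$.
\end{itemize}
It is \emph{Boolean} if $D$ is spanned by the idempotents of $N$.
\end{deff}

Idempotents of $N$ lie in $D$. The identity $dt=t(t^*dt)$ and its mirror image give $Dt=tD$. We also have
\begin{equation}\label{equiv}
E(txt^*)=tE(x)t^*\qquad(t\in N,\ x\in B).
\end{equation}
Since $tndt^*=(tnt^*)(tdt^*)$, it is enough to check this for a non-idempotent $x=n\in N$. If $tnt^*$ is idempotent, then $t^*tnt^*t$ lies in $D$ and is killed by $E$, so $tnt^*=0$. Thus both sides vanish in all cases.

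\begin{lemma}\label{system}
Let $A$ be a simple unital algebra with centre $K$. Suppose that $A$ is Morita equivalent to $D\rtimes S$ for a pure partial action on a commutative ring $D$. Then some nonzero corner $pM_k(A)p$ has a monomial system. If $D=C_K(Y)$, the system can be taken to be Boolean.
\end{lemma}

\begin{proof}
Take a nonzero idempotent $e\in D$. By \eqref{morita}, $B=e(D\rtimes S)e$ is a corner of the required form. Since $D\rtimes S$ is simple, $D$ is maximal commutative in it \cite[Theorem 3.7]{bgor}. The centre $K$ of $B$ commutes with $D$, so it lies in $eD$.

The elements $f\delta_s$, with $f\in D_s$ idempotent, form an inverse semigroup. Let $N$ consist of those that lie in $B$. Put $E(f\delta_s)=f$ if $s$ is idempotent, and $E(f\delta_s)=0$ otherwise, for any $f\in D_s$. By purity $E$ is well defined, and $(eD,N,E|_B)$ is a monomial system. If $D=C_K(Y)$, then $eD$ is spanned by its idempotents over central scalars.
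\end{proof}

The next lemma is an algebraic form of a Pimsner--Popa basis.

\begin{lemma}\label{expand}
In a monomial system, let $t_1,\dots,t_m\in N$ and $e_j=\prod_{i<j}(1-E(t_i^*t_j))$. Then $x=\sum_jt_je_jE(t_j^*x)$ for every $x\in\sum_jt_jD$.
\end{lemma}

\begin{proof}
We may take $x=t_k$. Each $p_{ij}=E(t_i^*t_j)$ is an idempotent. If $p=t_j^*t_k$ is idempotent, then $t_kp=t_kp^*p=t_jp$. So $t_jp_{jk}=t_kp_{jk}$ in all cases. Multiplying by $t_i^*$ and applying $E$ gives $p_{ij}p_{jk}=p_{ik}p_{jk}$. As $p_{kk}=t_k^*t_k$, we obtain
\[
\sum_jt_je_jp_{jk}=t_k\sum_jp_{jk}\prod_{i<j}(1-p_{ik})=t_k\Big(1-\prod_j(1-p_{jk})\Big)=t_k.\qedhere
\]
\end{proof}

A subset $F$ of an algebra $A$ is \emph{faithful} if it is finite and $Fx=0$ implies $x=0$. A subalgebra $C$ is \emph{large} if each finite subset of $A$ lies in a subalgebra $C'\supseteq C$ such that
\begin{itemize}
\item $C'$ is finitely generated as a left $C$-module, and
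\item some ideal $I$ of $C'$ is contained in $C$ and contains a faithful subset of $A$.
\end{itemize}
A finitely generated subalgebra containing a large one is large.

We record the standard way of passing to full corners (cf.\ \cite{mos}). Let $p\in C$ be an idempotent with $1=\sum_ix_ipy_i$, where $x_i,y_i\in C$. If a set $\Sigma\ni1$ generates $C$, then $pCp$ is generated by
\begin{equation}\label{corner}
p\,y\,g\,x\,p\qquad(g\in\Sigma,\ x\in\{1,x_1,x_2,\dots\},\ y\in\{1,y_1,y_2,\dots\}).
\end{equation}
Conversely, $C$ is generated by $pCp$ and the $x_i,y_i$. If $F$ is faithful in $A$, then $\{py_ifp\mid f\in F,\ \text{all } i\}$ is faithful in $pAp$. If $C'=\sum_jCz_j$, then $pC'p=\sum_{i,j}pCp\cdot py_iz_jp$. Hence $pCp$ is large in $pAp$ whenever $C$ is large in $A$.

\begin{prop}\label{obstruct}
Let $A$ be a simple unital $K$-algebra which is not finitely generated but has a finitely generated large subalgebra. Then no nonzero corner $B=pM_k(A)p$ has a monomial system.
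\end{prop}

\begin{proof}
The hypotheses on $A$ pass to $M_k(A)$. After enlarging the large subalgebra so that it contains $p$ as a full idempotent, they pass to $B$.

Suppose that $(D,N,E)$ is a monomial system on $B$. Then some large subalgebra $C$ is generated by a finitely generated inverse submonoid $T\subseteq N$ and finitely many elements of $D$. Put $D_0=C\cap D$. We have $C=\sum_{t\in T}tD_0$ and $E(C)=D_0$. We reach a contradiction by showing that $B=C$.

\emph{Step 1: $B=\sum_{t\in T}tD$.} Let $n\in N$. Since $C$ is large, there is a faithful set $F$ with $F\cup Fn\subseteq C$. Choose a finite $T_0\subseteq T$ with $F\cup Fn\subseteq\sum_{t\in T_0}tD$, and put
\[
e=\prod_{s,t\in T_0}(1-E(s^*tn)).
\]
For $f\in F$ we have $fn\in\sum_{t\in T_0}tnD$, so $E(s^*fne)=0$ for all $s\in T_0$. Lemma~\ref{expand} gives $fne=0$. Hence $ne=0$, and $n\in\sum_{s,t}nE(s^*tn)D$. If $g=s^*tn$ is idempotent, then $ng=ng^*=nn^*t^*s\in t^*sD$. This proves Step~1.

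\emph{Step 2: $D$ is integral over $D_0$.} Write $x\in B$ as in Lemma~\ref{expand}, with $t_j\in T$. For $c\in C$ we get $E(cx)=\sum_jE(ct_j)e_jE(t_j^*x)$. So the $D_0$-module $E(Cx)$ is generated by the elements $E(t_j^*x)$. Given $d\in D$, take $C'\ni d$ as in the definition of a large subalgebra. Then $E(C')$ is a finitely generated $D_0$-module which contains $1$ and is stable under multiplication by $d$. Thus $d$ is integral over $D_0$.

\emph{Step 3: $D=D_0$.} With $d$ and $C'$ as above, let $I\subseteq C$ be a nonzero ideal of $C'$ and put $J=E(I)$. Then $J$ is an ideal of $D_0$ with $dJ\subseteq J$. It is nonzero by Lemma~\ref{expand}. By \eqref{equiv}, $tJ\subseteq Jt$ for $t\in T$. So $JB$ is a two-sided ideal by Step~1, and $JB=B$. Applying $E$ gives $JD=D$. By Step~2 and the lying over theorem, $J=D_0$. Hence $d\in dJ\subseteq D_0$.

Steps 1 and 3 give $B=C$.
\end{proof}

\subsection{A simple Steinberg algebra}

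Let $X$ be the ring of $3$-adic integers and $V_n=3^nX$. Define bijective isometries of $X$ by $\tau(x)=x+1$ and the recursion
\[
\beta(3x)=3\beta(x)+1,\qquad\beta(3x+1)=3x,\qquad\beta(3x+2)=3x+2 .
\]
On each ball $3^k(j+3X)$ with $j\in\{1,2\}$, the map $\beta$ is translation by an integer. On the other hand, $\beta(0)=-\tfrac12\notin\Z$.

Let $\Gamma=\langle\tau,\beta\rangle$. Let $\mg_0$ be the groupoid of germs of the homeomorphisms in $\Gamma$, where two maps have the same germ at a point if they agree near it. Put $A=A_K(\mg_0)$, and let $u_\gamma\in A$ be the characteristic function of the set of germs of $\gamma$. Let $A_0$ be the span of the $u_\gamma$, and put
\[
A_n=\sum_{0\le j<3^n}A_0\,1_{j+V_n}.
\]
Since $\Gamma$ permutes the balls of each radius, the $A_n$ form an increasing chain of finitely generated subalgebras with union $A$.

An ample groupoid is \emph{principal} if its isotropy groups are trivial, and \emph{minimal} if its orbits are dense. A principal one is Hausdorff, because $(r,d)$ is injective. If it is also minimal, its Steinberg algebra over $K$ is simple \cite{st2}. If moreover its unit space is compact, the centre is $K$: a central function is supported on the isotropy and is constant on orbits.

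\begin{lemma}\label{example}
\begin{itemize}
\item[(i)] The groupoid $\mg_0$ is principal and minimal.
\item[(ii)] Each $A_n$ has a nonzero finite dimensional module.
\item[(iii)] Each $A_n$ has an ideal $I_n\subseteq A_0$ containing a faithful subset $F_n$ of $A$.
\item[(iv)] Each $A_n$ has polynomial growth.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The orbits of $\tau$ are dense. Let $\beta_0$ be the germ of $\beta$ at $0$. Every germ is a product of copies of $\beta_0^{\pm1}$ and germs of integer translations. Since $-\frac12\notin\Z$, two successive copies of $\beta_0^{\pm1}$ are mutually inverse and the translation between them is trivial. So at most one copy is needed. A germ with one copy moves its base point by an element of $\frac12+\Z$. A germ with none is trivial if it fixes its base point.

(ii) The algebra $A$ acts on $C_K(X)$, with $u_\gamma$ acting by $f\mapsto f\circ\gamma^{-1}$ and $1_V$ by multiplication. The functions constant on cosets of $V_n$ form an $A_n$-submodule.

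(iii) The element $\gamma=\tau^{-3^n}\beta^{-1}\tau^{3^n}\beta$ is the identity outside $V_n$. So $g=u_\gamma-1$ satisfies $g=1_{V_n}g1_{V_n}$. Multiplying an element $u_\delta gu_{\delta'}$ on either side by $1_{j+V_n}$ therefore fixes it or gives zero. Thus $I_n=A_0gA_0$ is an ideal of $A_n$.

As $\beta(3^n)\in\Z$ and $\beta(0)+3^n\notin\Z$, we have $\gamma\ne1$. Outside a finite set, $\gamma$ is locally an integer translation. So it agrees with some $\tau^m$, $m\ne0$, on a coset of some $V_k$. Put $F_n=\{u_\tau^jgu_\tau^{-j}\mid0\le j<3^k\}$. If $F_nf=0$, then the support of $f$ is invariant under left multiplication by all germs of $\tau^m$. This support has finite fibres over the unit space, so $f=0$.

(iv) Let $\gamma\in\Gamma$ and $0\le i<3^k$. Then $\gamma(i+3^kx)=j+3^k\delta(x)$ for some $0\le j<3^k$ and $\delta\in\Gamma$. Call $\delta$ a section of $\gamma$ at level $k$. At level one, the generators have nontrivial sections only on the transition $2\to0$ of $\tau$ and the transition $0\to1$ of $\beta$. These sections are $\tau$ and $\beta$. The two transitions form a path of length two, so three consecutive letters of a reduced word cannot all use them.

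A word of length $\ell$ thus has first level sections of length at most $2+\frac23(\ell-2)$. Let $k\ge n$ be least with $(2/3)^k\ell<1$. At level $k$ all its sections have length at most two, and there are $17$ reduced words of that kind. So all products of at most $\ell$ of the generators $u_\tau^{\pm1},u_\beta^{\pm1},1_{j+V_n}$ lie in a space of dimension at most $17\cdot9^k$. This bound is polynomial in $\ell$.
\end{proof}

\begin{thm}\label{nogroup}
For every field $K$, the simple algebra $A_K(\mg_0)$ is not Morita equivalent to $D\rtimes S$ for any pure partial action on a commutative ring $D$. In particular, this holds for partial actions of groups.
\end{thm}

\begin{proof}
The algebra $A$ is simple and infinite dimensional, so it has no nonzero finite dimensional module. By Lemma~\ref{example}(ii) it is not finitely generated. By (iii) the subalgebra $A_0$ is large. Now apply Lemma~\ref{system} and Proposition~\ref{obstruct}.
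\end{proof}

\subsection{A finitely generated example}

We now adjoin one idempotent to $A$. The obstruction will come from a limit of the resulting algebras.

\begin{lemma}\label{limit}
Let $C$ be a finitely generated unital $K$-algebra of polynomial growth, having a quotient $\bar C$ with $A_0\subseteq\bar C\subseteq A_n$. If $p\in M_k(C)$ is a full idempotent, then $B=pM_k(C)p$ has no Boolean monomial system.
\end{lemma}

\begin{proof}
The algebra $B$ is finitely generated and has polynomial growth. Its quotient $\bar B=\bar pM_k(\bar C)\bar p$ is Morita equivalent to $\bar C$ and has a nonzero finite dimensional module $W$. If $L$ is a nonzero ideal of $\bar C$, then $1\in A_mLA_m$ for some $m\ge n$, because $A$ is simple. So $L\supseteq I_mLI_m\supseteq F_mF_m$. Thus every nonzero ideal of $\bar C$ contains a faithful set, and the same follows for $\bar B$.

Suppose that $(D,N,E)$ is a Boolean monomial system on $B$. Let $J$ be the annihilator of $W$ in $D$. Since $tJt^*\subseteq J$ for $t\in N$, the set $BJ$ is an ideal, and $E(BJ)=J$. Each finite subset of $BJ$ is killed on the right by $1-e$ for some idempotent $e\in J$. The element $1-e$ is nonzero in $\bar B$, as it acts as the identity on $W$. So the image of $BJ$ in $\bar B$ contains no faithful set and is zero. Hence $\bar B$ is a quotient of $B/BJ$.

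The finite dimensional algebra $D/J$ is spanned by its minimal idempotents $e_1,\dots,e_l$. The nonzero elements $te_j$ of $B/BJ$, with $t\in N$, span $B/BJ$ and form a groupoid with units $e_j$. They are linearly independent, since the map induced by $E$ kills $g^{-1}g'$ for distinct members $g,g'$. So $B/BJ$ is a finite product of matrix rings over group algebras. The groups are finitely generated and of polynomial growth, hence virtually nilpotent \cite{gro}. Their group algebras are therefore Noetherian \cite{ha}.

It follows that $\bar C$ is left Noetherian, so it has finite uniform dimension. But for every $m\ge n$ it contains the direct sum of the $3^m$ nonzero left ideals $I_m1_{j+V_m}$. This is a contradiction.
\end{proof}

We use a Toeplitz-type extension of $X$. Let $\bn=(n_1<n_2<\cdots)$ be a sequence of positive integers. Put $X'=X\setminus\Gamma\cdot0$ and
\[
H=X'\cap\bigcup_{i\text{ odd}}(V_{n_i}\setminus V_{n_{i+1}}).
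\]
Let $\mathcal B$ be the Boolean algebra of subsets of $X'$ generated by the sets $\gamma H$. Let $\mg_\bn$ be the groupoid of germs of the homeomorphisms by which $\Gamma$ acts on the Stone space of $\mathcal B$. We have
\[
X'\cap V_{n_i}=\bigcup_{0\le j<3^{n_{i+2}}}\big(H\mathbin{\triangle}(H+j3^{n_i})\big),
\]
so $\mathcal B$ contains the trace on $X'$ of every ball. Each member of $\mathcal B$ is open in $X'$. Hence finitely many translates of any nonempty member cover $X'$, and $\mg_\bn$ is minimal.

The Stone space maps equivariantly onto $X$. If $\gamma$ fixes one of its points, then by Lemma~\ref{example}(i) $\gamma$ is the identity on a ball about the image, and so on the preimage of that ball. Thus $\mg_\bn$ is principal. The algebra $A_K(\mg_\bn)$ is therefore simple with centre $K$, and it contains $A$ by pulling back functions. With $h=1_H$, it is generated by
\[
\Sigma=\{1,u_\tau^{\pm1},u_\beta^{\pm1},h\}.
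\]

\begin{thm}\label{fg}
There is a sequence $\bn$ such that, for every field $K$, the finitely generated simple algebra $A_K(\mg_\bn)$ is not Morita equivalent to $C_K(Y)\rtimes S$ for any pure partial action.
\end{thm}

\begin{proof}
Say that $(\bn,K)$ has \emph{complexity at most $\ell$} if the following data exist: an idempotent $p\in M_k(A_K(\mg_\bn))$ with $k\le\ell$, a Boolean monomial system $(D,N,E)$ on its corner, matrices $x_i,y_i$, and elements $t_i\in N$ for $1\le i\le\ell$. They must satisfy:
\begin{itemize}
\item[(a)] $\sum_ix_ipy_i=1$;
\item[(b)] the entries of $p,x_i,y_i,t_i,t_i^*$ are linear combinations of products of at most $\ell$ elements of $\Sigma$;
\item[(c)] the generators \eqref{corner} of the corner, formed from $1$ and the matrices with a single entry in $\Sigma$, are linear combinations of products of at most $\ell$ of the $t_i$.
\end{itemize}
This property persists as $\ell$ increases. By Lemma~\ref{system}, it suffices to find $\bn$ for which it fails for all $K$ and $\ell$. Such an $\bn$ is obtained recursively from the following claim.

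\emph{Given $n_1<\dots<n_\ell$, there is $m>n_\ell$ such that no pair $(\bn,K)$, with $\bn$ beginning $n_1,\dots,n_\ell,m$, has complexity at most $\ell$.}

Suppose instead that there is such a pair $(\bn_m,K_m)$ for every $m>n_\ell$. Fix a nonprincipal ultrafilter on these $m$. Let $K$ and $\mathbb B$ be the ultraproducts of the fields $K_m$ and the algebras $A_{K_m}(\mg_{\bn_m})$. The simple algebra $A=K\otimes A_\Z(\mg_0)$ maps unitally to $\mathbb B$, so it embeds. Let $C\subseteq\mathbb B$ be the $K$-subalgebra generated by $\Sigma$. In $\mathbb B$ we have
\[
h=h_0+(-1)^\ell\epsilon,\qquad h_0=\sum_{i\le\ell}(-1)^{i-1}1_{V_{n_i}}\in A_{n_\ell},
\]
where $\epsilon$ is an idempotent with $\epsilon=1_{V_n}\epsilon1_{V_n}$ for every $n$.

For a ball $V$, the product $\epsilon1_V=1_V\epsilon$ is $\epsilon$ if $0\in V$ and is zero otherwise. Since $\mg_0$ is principal, $\epsilon u_\gamma\epsilon$ is $\epsilon$ if $\gamma(0)=0$ and is zero otherwise. Thus $\epsilon A\epsilon\subseteq K\epsilon$. If $A_{n_\ell}$ has growth function $f$, the algebra generated by $A_{n_\ell}$ and $\epsilon$ therefore has growth at most $f+f^2$. By Lemma~\ref{example}(iv), $C$ has polynomial growth.

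An element of $A\epsilon A$ is a finite sum of terms $x\epsilon u_\gamma$. It is killed on the right by $1_V$ for any ball $V$ avoiding the finitely many points $\gamma^{-1}(0)$. So the ideal $A\cap A\epsilon A$ of $A$ is proper, and hence zero. The resulting projection $A+A\epsilon A\to A$ maps $C$ onto an algebra between $A_0$ and $A_{n_\ell}$.

Now take the ultraproduct of the data; we may assume that $k$ is constant. By (b), the elements $p,x_i,y_i,t_i,t_i^*$ lie in $M_k(C)$, and by (a), $p$ is full there. By (c), the inverse monoid $T$ generated by the $t_i$, with identity $p$, spans $pM_k(C)p$. The ultraproduct of the maps $E$ fixes the idempotents of $T$, kills its other elements, and is a bimodule map over the span of these idempotents. So $pM_k(C)p$ has a Boolean monomial system, contrary to Lemma~\ref{limit}.
\end{proof}

We do not know whether the algebra in Theorem~\ref{fg} can be chosen finitely presented, or whether that theorem extends to all commutative coefficient rings.

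\end{document}
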